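\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Oss}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{conv}{Convention}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\bc}[1]{{\bf\cite{#1}}}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\title{Universal representations and the identities which govern the
Poincar\'e-Birkhoff-Witt theorem}
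\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the varieties of Lie superalgebras, stable under extension of
scalars, in which the Poincar\'e-Birkhoff-Witt theorem holds. The criterion is
one explicit identity of degree $p$ for each prime $p$, and it is the same for
the strong form of the theorem, for the weak form over all rings of scalars, and
for the existence of a universal representation by coderivations. It extends
Petracci's theorem on nilpotent Lie superalgebras to the largest possible class of
such varieties, which includes non-solvable ones in every characteristic $p\geq5$.
As an application we find the integrally closed domains over which the theorem
holds for all Lie algebras.
\end{abstract}

\section{Introduction}

Let $\K$ be a commutative superring and $\g$ a Lie $\K$-superalgebra. We suppose
that $\frac12\in\K$ or that everything is purely even. The weak
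Poincar\'e-Birkhoff-Witt (PBW) theorem asserts that the canonical map
$S(\g)\to\gr U(\g)$ is bijective. The strong theorem asks for a lift of this map to
an isomorphism $S(\g)\to U(\g)$ which commutes with automorphisms and
derivations. Both can fail.

Petracci \bc{Pet} used the series $\frac{t}{e^t-1}$ to construct a universal
representation of $\g$ by coderivations of $S(\g)$, and deduced the strong theorem
in two cases: when $\K\supseteq\Q$, and when $\g$ is $N$-nilpotent and $N!$ is
invertible in $\K$. By the examples of Cohn \bc{Coh}, the hypothesis on $N!$ cannot
be weakened. We show that nilpotency can, and we find exactly what must replace it.

For a prime $p$, let $W_p$ be the multilinear Lie polynomial of degree $p$ obtained
by polarizing in $x$ the expression
\begin{equation}\label{intro}
\sum_{i=1}^{p-1}\frac1p\binom pi\,
\bigl[(\ad x)^{i-1}(a),\ (\ad x)^{p-1-i}(b)\bigr].
\end{equation}
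We consider the following condition:
\begin{equation}\tag{W}\label{W}
\text{for each prime $p$ there is $c_p\in\K_0$ such that $(1-pc_p)W_p=0$ on $\g$.}
\end{equation}
In characteristic $p$ it is the single identity $W_p=0$.

We prove that (\ref{W}) implies the strong PBW theorem (theorem \ref{pbw}). The
series $\frac t{e^t-1}$ is not defined over $\Z_{(p)}$. We replace $e^t$ by the
Artin-Hasse exponential. The resulting series does not solve Petracci's functional
equation, but the error acts as zero when $W_p=0$.
\medskip

Our main result (theorem \ref{main}) is that this condition is also necessary. Let
$\V$ be a variety of Lie $\K$-superalgebras which is stable under extension of
scalars; any class defined by multilinear identities is an example. Then the
following are equivalent:
\begin{itemize}
\item $\V$ satisfies (\ref{W});
\item $\V$ has a universal representation by coderivations with $\Phi^a(1)=a$;
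\item the strong PBW theorem holds functorially in $\V$;
\item the weak PBW theorem holds in $\V$ over every $\K$-superalgebra of scalars;
\item every Lie superalgebra over the polynomial ring $\K[\xi,\eta]$ which belongs
to $\V$ embeds in its enveloping algebra.
\end{itemize}
In particular, over a field of characteristic $p$ there is a largest such variety,
and it is defined by $W_p=0$. For $p=2,3$ it consists of the $(p-1)$-nilpotent
algebras. For $p\geq5$ it is not even solvable (theorem \ref{nonsolv}). The
$(p-1)$-Engel identity, which would remove Cohn's obstruction, is necessary, but it
is not sufficient for any odd $p$.
\medskip

The construction used for the converse also works over a fixed ring. We show that
the PBW theorem holds for all Lie algebras over an integrally closed domain $R$ if
and only if $R_\m$ is a valuation ring for each maximal ideal $\m$ of positive
residue characteristic (theorem \ref{rings}). For instance it fails over $\Z[\xi]$
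and over $\mathbb F_p[\xi,\eta]$. Earlier work is discussed in the historical note
at the end.

\section{Varieties of Lie superalgebras}

Superrings, Lie superalgebras and the Hopf superalgebras $S(\g)$ and $U(\g)$ are
defined as in \bc{Pet}. Morphisms are even. We say that $\g$ is $N$-nilpotent if
all brackets of $N+1$ elements vanish. Throughout the text we are in one of two
situations: either $\frac12\in\K$, or $\K=\K_0$ and all rings and algebras under
consideration are purely even.

Let $\iota:\g\to U(\g)$ be the canonical map, and let $U_n$ be spanned by the
products of at most $n$ elements of $\iota(\g)$. In both situations $\iota$ induces
a surjective morphism of algebras $\tilde\iota:S(\g)\to\gr U(\g)$.

\begin{Def}
The \emph{weak PBW theorem} holds for $\g$ if $\tilde\iota$ is bijective. A
\emph{PBW isomorphism} is an isomorphism of $\K$-modules $\beta:S(\g)\to U(\g)$ with
$\beta(S^n(\g))\subseteq U_n$ for all $n$ and $\gr\beta=\tilde\iota$. The
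\emph{strong PBW theorem} holds for $\g$ if there is a PBW isomorphism commuting
with all automorphisms and derivations of $\g$.
\end{Def}

\begin{conv}\label{sign}
We write multilinear formulas for even arguments only; the general formula is
given by the sign rule. Equivalently, one adjoins free odd parameters to $\K$ and
multiplies each odd argument by its own parameter. Since $S$, $U$ and multilinear
identities are compatible with extension of scalars, it is enough to prove a
multilinear formula for even arguments.
\end{conv}

\begin{Def}\label{variety}
In this text a \emph{variety} is a non-empty class $\V$ of Lie $\K$-superalgebras
which is closed under subalgebras, homomorphic images and products, and such that
$R\otimes_\K\g\in\V$ for every $\g\in\V$ and every commutative $\K$-superalgebra $R$.
A Lie $R$-superalgebra \emph{belongs to} $\V$ if it does so as a $\K$-superalgebra.
Its symmetric and enveloping algebras are taken over $R$.
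\end{Def}

A class defined by multilinear identities is a variety. So is any class of Lie
algebras over an infinite field which is defined by identities.

\begin{Oss}\label{free}
Let $F$ be the free algebra of $\V$ on even generators $x_0,\dots,x_n$. It is graded
by the multidegree in the $x_i$. Indeed, we can apply the morphism
$F\to\K[z_0,\dots,z_n]\otimes F$, $x_i\mapsto z_ix_i$, to a relation and read off
its homogeneous components. By convention \ref{sign}, a multilinear polynomial
in these generators which vanishes in $F$ is an identity of $\V$.
\end{Oss}

\begin{Def}
A \emph{universal representation by coderivations} in $\V$ is a family of
representations $\g\ni a\mapsto\Phi^a\in\End(S(\g))$, one for each $\g\in\V$, such that
every $\Phi^a$ is a coderivation and $S(f)\circ\Phi^a=\Phi^{f(a)}\circ S(f)$ for every
morphism $f$ in $\V$.
\end{Def}

\section{A Lie polynomial of degree $p$}

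\subsection{Test elements}

For even $X_1,\dots,X_n\in\g$ we put
\[
E_n(X_1,\dots,X_n;a)=\sum_{s\in\Sigma_n}\ad X_{s(1)}\cdots\ad X_{s(n)}(a),
\qquad E_0(a)=a .
\]
Let $A=\K[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2)$, with the $\eps_i$ even. We
call $X=\sum\eps_iX_i\in A\otimes\g$ a \emph{test element}. For
$J\subseteq\{1,\dots,n\}$, let $\eps_J=\prod_{i\in J}\eps_i$ and let $X_J$ be the family
$(X_i)_{i\in J}$. Then
\begin{equation}\label{power}
(\ad X)^k(a)=\sum_{|J|=k}\eps_J\,E_k(X_J;a).
\end{equation}
Following \bc{Pet}, for even $a,b\in A\otimes\g$ we write
\[
(t^iu^j:[a,b])_X=[(\ad X)^i(a),(\ad X)^j(b)].
\]
As $\ad X$ is nilpotent, this notation extends to all series in $\K_0[[t,u]]$. Let
$\varphi\in\K_0[[t]]$, let $Y\in\g_0$, and let $\eps$ be one more even parameter of square
zero. We have
\begin{align}
\varphi(\ad X)([a,b])&=(\varphi(t+u):[a,b])_X,\label{leib}\\
\varphi(\ad(X+\eps Y))(a)&=\varphi(\ad X)(a)
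+\eps\Bigl(\frac{\varphi(t+u)-\varphi(u)}t:[Y,a]\Bigr)_X.\label{deriv}
\end{align}
The first formula is the Leibniz rule. For $\varphi=t^k$, the coefficient of $\eps$
on the left of the second is $\sum_i(\ad X)^i[Y,(\ad X)^{k-1-i}(a)]$, so the second
follows from the first.

\subsection{The polynomial $W_p$}

Let $p$ be a prime and
\[
w_p(t,u)=\frac{(t+u)^p-t^p-u^p}{p\,tu}\in\Z[t,u].
\]

\begin{Def}
We denote by $W_p(a,b;X_1,\dots,X_{p-2})$ the coefficient of
$\eps_1\cdots\eps_{p-2}$ in $(w_p:[a,b])_X$. A Lie superalgebra is \emph{admissible} if it
satisfies (\ref{W}). A variety is \emph{admissible} if all its members satisfy
(\ref{W}) with a common family $(c_p)$.
\end{Def}

This is the polarization of (\ref{intro}). It is symmetric in the $X_i$, and for a test
element of any length we have
\begin{equation}\label{wtest}
(w_p:[a,b])_X=\sum_{|J|=p-2}\eps_J\,W_p(a,b;X_J).
\end{equation}
For example, $W_2(a,b)=[a,b]$ and $W_3(a,b;X_1)=[X_1,[a,b]]$.

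We need a second description of $W_p$, as an associative polynomial. The numbers
\[
\kappa_k=\frac1p\Bigl((-1)^{p-1-k}\binom{p-1}k-1\Bigr),\qquad0\leq k\leq p-1,
\]
are integers. We put
\[
Q(X_1,\dots,X_{p-1};a)=\sum_{k=0}^{p-1}\kappa_k\sum_{s\in\Sigma_{p-1}}
X_{s(1)}\cdots X_{s(k)}\,a\,X_{s(k+1)}\cdots X_{s(p-1)} .
\]
Let $S$ be a set of $p$ indices. We view the free Lie ring on $(x_i)_{i\in S}$ inside the
free associative ring. For distinct $i,j\in S$ we put
\[
W^S_{ij}=W_p(x_i,x_j;x_{S\setminus\{i,j\}}),\quad
e^S_i=E_{p-1}(x_{S\setminus i};x_i),\quad
Q^S_i=Q(x_{S\setminus i};x_i),
\]
and $W_{ii}^S=0$. We omit $S$ when it is clear from the context.

\begin{lemma}\label{ident}
For $i,j\in S$ the following hold.

i) $pW_{ij}=e_j-e_i$ and $e_j=\sum_{l\in S}W_{lj}$.

ii) $e_i=P+pQ_i$, where $P$ is the sum of the $p!$ multilinear words. Hence
$W_{ij}=Q_j-Q_i$.

iii) For $i\neq j$, a multilinear word beginning with $x_jx_i$ has coefficient
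$(-1)^{p-1}$ in $W_{ij}$.
\end{lemma}

\begin{proof}
i) Let $i\neq j$, and let $X$ be the test element built on the other $p-2$
variables. By (\ref{power}) and (\ref{deriv}), $e_j$ and $e_i$ are the coefficients of
$\eps_1\cdots\eps_{p-2}$ in
\[
\Bigl(\frac{(t+u)^{p-1}-u^{p-1}}t:[x_i,x_j]\Bigr)_X
\quad\text{and}\quad
-\Bigl(\frac{(t+u)^{p-1}-t^{p-1}}u:[x_i,x_j]\Bigr)_X
\]
respectively. The sum of the two fractions is $pw_p$, which gives the first
formula. We have $\sum_le_l=0$ by the antisymmetry of the innermost bracket. So
$p\sum_lW_{lj}=pe_j$, and we can cancel $p$.

ii) Polarize $(\ad X)^{p-1}(a)=\sum_k(1+p\kappa_k)X^kaX^{p-1-k}$, and use i).

iii) By ii), the coefficient is $\kappa_0-\kappa_1=(-1)^{p-1}$.
\end{proof}

\begin{Cor}\label{engel}
If $c\in\K_0$ and $cW_p=0$ on $\g$, then $cE_n=0$ on $\g$ for all $n\geq p-1$.
\end{Cor}

\begin{proof}
For $n=p-1$ this is lemma \ref{ident} i). For larger $n$, $E_n$ is a sum of terms of the
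form $\ad X_i(E_{n-1})$.
\end{proof}

\section{The functional equation modulo $W_p$}

Let $\varphi=\sum\gamma_kt^k\in\K_0[[t]]$ and $a\in\g$. Petracci's operator
$\Phi_\varphi^a$ on $S(\g)$ is given by
\begin{equation}\label{Phi}
\Phi^a_\varphi(X_1\cdots X_n)=\sum_{J\subseteq\{1,\dots,n\}}
\Bigl(\prod_{i\notin J}X_i\Bigr)\cdot\gamma_{|J|}E_{|J|}(X_J;a).
\end{equation}
It depends on $\varphi$ only through the maps $\gamma_kE_k$. For a test element $X$ we put
$e^X=\prod_i(1+\eps_iX_i)\in A\otimes S(\g)$. The coefficient of $\eps_1\cdots\eps_n$ in $e^X$
is $X_1\cdots X_n$, so identities between our operators can be checked on the elements
$e^X$. By (\ref{power}), formula (\ref{Phi}) reads
\begin{equation}\label{Phie}
\Phi_\varphi^a(e^X)=e^X\cdot\varphi(\ad X)(a).
\end{equation}
We introduce the series
\[
\omega_\varphi(t,u)=\varphi(t)\frac{\varphi(t+u)-\varphi(u)}t
+\varphi(u)\frac{\varphi(t+u)-\varphi(t)}u+\varphi(t+u).
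\]
The next lemma is from \bc{Pet}. We include a short proof.

\begin{lemma}\label{comm}
i) Each $\Phi^a_\varphi$ is a coderivation, and
\[
\bigl([\Phi_\varphi^a,\Phi_\varphi^b]-\Phi_\varphi^{[a,b]}\bigr)(e^X)
=-e^X\cdot(\omega_\varphi:[a,b])_X .
\]

ii) If $\varphi(0)=1$ and $f=1+t/\varphi$, then
\[
tu\,\omega_\varphi=\varphi(t)\varphi(u)\varphi(t+u)\bigl(f(t)f(u)-f(t+u)\bigr).
\]
In particular $\omega_\varphi=0$ for $\varphi=\frac t{e^t-1}$.
\end{lemma}

\begin{proof}
i) We write $\varphi^a=\varphi(\ad X)(a)$. Since $\Delta e^X=e^X\otimes e^X$ and $\varphi^a$ is
primitive, (\ref{Phie}) shows that $\Phi_\varphi^a$ is a coderivation. Now apply
(\ref{Phie}) to $X+\eps Y$ and take the coefficient of $\eps$. By (\ref{deriv}),
\[
\Phi_\varphi^a(e^XY)=e^X\Bigl(Y\varphi^a
+\Bigl(\frac{\varphi(t+u)-\varphi(u)}t:[Y,a]\Bigr)_X\Bigr).
\]
By $A$-linearity this holds for all even $Y\in A\otimes\g$. Taking $Y=\varphi^b$ we get
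\[
\Phi_\varphi^a\Phi_\varphi^b(e^X)=e^X\Bigl(\varphi^b\varphi^a
+\Bigl(\varphi(t)\frac{\varphi(t+u)-\varphi(u)}t:[b,a]\Bigr)_X\Bigr).
\]
The formula follows from this, from (\ref{leib}), and from
$(\psi(t,u):[b,a])_X=-(\psi(u,t):[a,b])_X$.

ii) The quotient of $tu\,\omega_\varphi$ by $\varphi(t)\varphi(u)\varphi(t+u)$ is
\[
\frac t{\varphi(t)}+\frac u{\varphi(u)}+\frac{tu}{\varphi(t)\varphi(u)}
-\frac{t+u}{\varphi(t+u)}=f(t)f(u)-f(t+u).\qedhere
\]
\end{proof}

The Artin-Hasse exponential $f_p(t)=\exp\bigl(\sum_{i\geq0}t^{p^i}/p^i\bigr)$ has its
coefficients in $\Z_{(p)}$ (\bc{Kob}, chapter IV). So the same is true of
\[
\varphi_p(t)=\frac t{f_p(t)-1}.
\]

\begin{lemma}\label{AH}
i) $\varphi_p\equiv\frac t{e^t-1}\pmod{t^{p-1}}$.

ii) The series $\omega_{\varphi_p}$ belongs to the ideal $(w_p,t^{p-1},u^{p-1})$ of
$\Z_{(p)}[[t,u]]$.
\end{lemma}

\begin{proof}
Part i) follows from $f_p\equiv e^t\pmod{t^p}$. For ii), the logarithm of
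$f_p(t)f_p(u)/f_p(t+u)$ is $-tu\,w_p$ plus terms of degree at least $p^2$. As
$p^2\geq2p$, we obtain
\[
\frac{f_p(t)f_p(u)}{f_p(t+u)}=1-tu\,w_p+h,
\]
where $h\in\Z_{(p)}[[t,u]]$ has only terms of degree at least $2p$. The series $h$ vanishes
for $t=0$ and for $u=0$, so $tu$ divides it. Each monomial of $h/tu$ has degree at least
$2p-2$, hence is divisible by $t^{p-1}$ or $u^{p-1}$. By lemma \ref{comm} ii),
$\omega_{\varphi_p}$ is a multiple of $-w_p+h/tu$.
\end{proof}

\begin{tm}\label{local}
Let $\K$ be a $\Z_{(p)}$-algebra and suppose that $W_p=0$ on $\g$. Then
$a\mapsto\Phi^a_{\varphi_p}$ is a representation of $\g$.
\end{tm}

\begin{proof}
Fix a test element $X$. Consider the set of series $\psi$ such that $(\psi:[a,b])_X=0$ for
all even $a,b\in A\otimes\g$. It is an ideal, because multiplying $\psi$ by $t^iu^j$
amounts to replacing $a$ and $b$ by $(\ad X)^i(a)$ and $(\ad X)^j(b)$. It contains $w_p$ by
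(\ref{wtest}). It contains $t^{p-1}$ and $u^{p-1}$ by (\ref{power}) and corollary
\ref{engel}. So it contains $\omega_{\varphi_p}$ by lemma \ref{AH}, and lemma \ref{comm}
applies.
\end{proof}

\section{Universal representations and the symbol map}

In this section $\K$ is arbitrary and $\g$ is admissible, with constants $c_p$. Write
$\frac t{e^t-1}=\sum b_nt^n$. This is the inverse of $\sum t^k/(k+1)!$, so in lowest terms
\[
b_n=m\prod_{p\leq n+1}p^{-v_p},\qquad m\in\Z,\quad v_p\geq0 .
\]
We define
\[
\gamma_n=m\prod_{p\leq n+1}c_p^{\,v_p}\in\K_0,\qquad
\varphi=\sum_n\gamma_nt^n,\qquad\Phi^a=\Phi^a_\varphi .
\]
In particular $\gamma_0=1$ and $\Phi^a(1)=a$. By corollary \ref{engel},
\begin{equation}\label{kill}
(1-pc_p)E_n=0\ \text{ on $\g$, for every prime $p\leq n+1$.}
\end{equation}

\begin{Oss}\label{indep}
Let $(c'_p)$ be another choice of constants. Since
$c_p-c'_p=c_p(1-pc_p')-c'_p(1-pc_p)$, formula (\ref{kill}) shows that the maps
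$\gamma_nE_n$, and hence the $\Phi^a$, do not depend on the choice. It follows that
$S(f)\circ\Phi^a=\Phi^{f(a)}\circ S(f)$ for every morphism $f$ of admissible algebras.
Indeed, this is clear from (\ref{Phi}) when the same constants serve for both algebras,
and in general $f$ factors through its image, for which both families serve.
\end{Oss}

\begin{tm}\label{rep}
If $\g$ is admissible, then $a\mapsto\Phi^a$ is a representation of $\g$ by coderivations of
$S(\g)$.
\end{tm}

\begin{proof}
The equality $[\Phi^a,\Phi^b]=\Phi^{[a,b]}$ can be checked after localizing at each maximal
ideal of $\K_0$, and $S$ commutes with localization. So we may suppose that $\K_0$ is
local. If $(n+1)!$ is invertible, (\ref{kill}) gives $\gamma_nE_n=b_nE_n$.

If the residue characteristic is zero, then $\K\supseteq\Q$ and $\Phi$ is the family
attached to $\frac t{e^t-1}$. It is a representation by lemma \ref{comm}.

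If the residue characteristic is $p$, then $\K$ is a $\Z_{(p)}$-algebra and $1-pc_p$ is
invertible. So $W_p=0$ on $\g$, and $E_n=0$ for $n\geq p-1$. For $n\leq p-2$ we have
$\gamma_nE_n=b_nE_n$. By lemma \ref{AH} i) we get $\Phi=\Phi_{\varphi_p}$, and theorem
\ref{local} applies.
\end{proof}

We now follow the argument of \bc{Pet}. We extend $\Phi$ to $U(\g)$ and define the symbol
map
\[
\sigma:U(\g)\to S(\g),\qquad\sigma(v)=\Phi(v)(1).
\]

\begin{tm}\label{pbw}
Let $\g$ be admissible. Then $\sigma$ is an isomorphism of coalgebras, and the strong PBW
theorem holds for $\g$ with $\beta=\sigma^{-1}$. Moreover $\beta$ commutes with all morphisms
of admissible algebras.
\end{tm}

\begin{proof}
By (\ref{Phi}), $\Phi^a(X_1\cdots X_n)$ is $aX_1\cdots X_n$ plus terms of degree at most $n$.
By induction, $\sigma(\iota(a_1)\cdots\iota(a_n))$ is $a_1\cdots a_n$ plus terms of degree less
than $n$. So $\sigma$ respects the filtrations and $\gr\sigma\circ\tilde\iota=\mathrm{id}$.
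Since $\tilde\iota$ is surjective, both $\tilde\iota$ and $\gr\sigma$ are bijective. Hence
$\sigma$ is bijective and $\sigma^{-1}$ is a PBW isomorphism.

We have $\sigma(\iota(a)v)=\Phi^a(\sigma(v))$. Left multiplication by $\iota(a)$ and $\Phi^a$ are
coderivations with values in the augmentation ideals. By induction on the filtration,
$\sigma$ is a morphism of coalgebras. It commutes with morphisms by remark \ref{indep}.
Finally, $\sigma(\iota(a_1)\cdots\iota(a_n))$ is a fixed multilinear expression in
$a_1,\dots,a_n$, built from brackets and products with coefficients in $\K_0$. So $\sigma$
commutes with derivations by the Leibniz rule.
\end{proof}

\begin{ex}
The two cases of \bc{Pet} are admissible. If $\K\supseteq\Q$, take $c_p=1/p$. If $\g$ is
$N$-nilpotent and $N!$ is invertible, take $c_p=1/p$ for $p\leq N$ and $c_p=0$ for $p>N$.
\end{ex}

\begin{ex}
Let $\g$ be a Lie algebra over a $\Z_{(p)}$-algebra. It is admissible as soon as
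(\ref{intro}) vanishes for all $x,a,b\in\g$. This is the case if any three elements generate a
$(p-1)$-nilpotent subalgebra. It is also the case if $(\ad x)^n=0$ for all $x$, where
$2n+1\leq p$. No bound on the nilpotency class of $\g$ is assumed.
\end{ex}

\section{Lie algebras which do not embed}

We fix a variety $\V$ and a prime $p$. Let $F$ be the free algebra of $\V$ on even generators
$x_0,x_1,\dots,x_{p+1}$, and $F^{(p)}$ its component of degree $p$. The letters $T$ and $S$
denote subsets of $\{1,\dots,p+1\}$ with $p-1$ and $p$ elements respectively. We write $W$
for the image of $W_p(x_1,x_p;x_2,\dots,x_{p-1})$ in $F$.

\subsection{An averaging lemma}

\begin{lemma}\label{average}
Let $C$ be a commutative $\K$-superalgebra. Suppose that for each $T$ we are given an even
element $\ell_T(x_0)\in C\otimes F$, multilinear in the variables $x_T$ and $x_0$, such that
\begin{equation}\label{cob}
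\ell_{S\setminus j}(x_j)-\ell_{S\setminus i}(x_i)=W^S_{ij}
\qquad\text{for all $S$ and all $i,j\in S$.}
\end{equation}
Then $(1-pc)W=0$ in $C\otimes F$ for some $c\in C_0$.
\end{lemma}

\begin{proof}
The $\ell_T$ for different $T$ need not be obtained from each other by renaming variables.
We first extract a condition on a single one.

Let $T_0=\{1,\dots,p-1\}$, $i\in T_0$ and $I=T_0\setminus i$. For $m\in\{i,p,p+1\}$, let
$g_m(a,b)$ be the result of substituting $a$ for $x_m$ and $b$ for $x_0$ in
$\ell_{I\cup m}(x_0)$. For $m\neq m'$, equation (\ref{cob}) with $S=I\cup\{m,m'\}$ gives
\[
g_m(a,b)-g_{m'}(b,a)=W_p(a,b;x_I).
\]
Add the equations for $(m,m')=(i,p)$ and $(p+1,i)$, and subtract the equation for
$(p+1,p)$. We obtain
\[
g_i(a,b)-g_i(b,a)=W_p(a,b;x_I).
\]
From now on $S=\{1,\dots,p\}$ and $\ell=\ell_{T_0}(x_p)$, and permutations act on the
variables. We have proved that $\ell-(i\ p)\ell=W_{ip}$ for every $i\in T_0$. Applying
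$s\in\Sigma_{p-1}$ to this equation with $i=s^{-1}(1)$, we get
\begin{equation}\label{sl}
s\ell-(1\ p)s\ell=W .
\end{equation}
By the Jacobi identity, $\ell$ is a $C_0$-linear combination of the monomials
$\ad x_{s(1)}\cdots\ad x_{s(p-1)}(x_p)$. If $c'$ is the sum of the coefficients, then
$\sum_ss\ell=c'e_p$. Summing (\ref{sl}) over $s$ and using lemma \ref{ident} i), we find
\[
(p-1)!\,W=c'(e_p-e_1)=pc'W .
\]
By Wilson's theorem $c=\frac{(p-1)!+1}p-c'$ belongs to $C_0$, and $(1-pc)W=0$.
\end{proof}

\subsection{The construction}

\begin{lemma}\label{construct}
Let $R$ and $C$ be commutative $\K$-superalgebras and $\xi,\eta\in R_0$. Suppose that there
are a commutative $R$-superalgebra $B$, an element $y\in B_0$, and a morphism of
$\K$-superalgebras $\chi:B\to C[\tau]$ to a polynomial ring, such that

a) $\xi=\eta y$ in $B$, $\chi(y)=\tau$, and $\chi$ maps the image of $R$ into $C$;

b) multiplication by $\eta$ is injective on $B\otimes_\K F^{(p)}$.

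\noindent
Suppose also that $\iota$ is injective for every finitely generated $p$-nilpotent Lie
$R$-superalgebra belonging to $\V$. Then $(1-pc)W=0$ in $C\otimes F$ for some $c\in C_0$.
\end{lemma}

\begin{proof}
\emph{The algebra.} Let $q=p+2$, $n_0=0$, and $n_i=q^{i-1}$ for $1\leq i\leq p+1$. Choose
distinct positive multiples $m_T$ of $q^{p+1}$, one for each $T$, and an integer $d$ larger
than all of them. In $R$ we put
\[
\lambda_i=\xi^{n_i}\eta^{d-n_i},\qquad\mu_T=\xi^{m_T}\eta^{d-m_T},\qquad
\rho_S=\sum_{i\in S}\lambda_i\mu_{S\setminus i}.
\]
Let $\mathfrak a\subseteq R$ be the ideal generated by the $\rho_S$ and by the products
$\lambda_i\mu_T$ with $i\in T\cup\{0\}$. Let $\h=R\otimes F$, and let $(r)$ be the ideal of $\h$
generated by
\[
r=\sum_{i=0}^{p+1}\lambda_ix_i .
\]
We define $\g$ as the quotient of $\h$ by $(r)$, by $\mathfrak a\h$, and by all components of
degree greater than $p$. It is finitely generated and $p$-nilpotent, and it belongs to $\V$.

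\emph{An element of the kernel of $\iota$.} Put $o(S)=\min S$ and
\[
z=\sum_S\sum_{i\in S}\lambda_i\mu_{S\setminus i}\,W^S_{o(S)\,i}\in R\otimes F^{(p)} .
\]
A pair $(T,i)$ with $i\notin T\cup\{0\}$ is uniquely of the form $(S\setminus i,i)$. The ideal
$\mathfrak a$ annihilates $\g$, hence also the augmentation ideal of $U(\g)$. So lemma
\ref{ident} ii) gives, in $U(\g)$,
\[
\iota(z)=\sum_S\sum_{i\in S}\lambda_i\mu_{S\setminus i}\bigl(Q^S_i-Q^S_{o(S)}\bigr)
=\sum_T\mu_T\,Q(x_T;r)-\sum_S\rho_S\,Q^S_{o(S)}=0 .
\]
By hypothesis, $z=0$ in $\g$. The ideals $(r)$ and $\mathfrak a\h$ are graded, so
$z\in(r)+\mathfrak a(R\otimes F^{(p)})$. Therefore there are even elements $h_{T,i}$ and
$h_S$ of $R\otimes F^{(p)}$ such that
\begin{gather}
\sum_T\sum_{i=0}^{p+1}\lambda_i\mu_T\,h_{T,i}\in(r),\label{inr}\\
h_{S\setminus i,\,i}=W^S_{o(S)\,i}+h_S\qquad(i\in S).\notag
\end{gather}
By lemma \ref{ident} ii), the second line implies
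\begin{equation}\label{diff}
h_{S\setminus j,\,j}-h_{S\setminus i,\,i}=W^S_{ij}\qquad(i,j\in S).
\end{equation}

\emph{Elimination of $x_0$.} Let $\theta:\h\to B\otimes F$ be the morphism of Lie
$R$-superalgebras which fixes $x_1,\dots,x_{p+1}$ and sends $x_0$ to
$-\sum_{k\geq1}y^{n_k}x_k$. In $B$ we have $\lambda_i=\eta^dy^{n_i}$ and
$\mu_T=\eta^dy^{m_T}$. So $\theta(r)=0$. We apply $\theta$ to (\ref{inr}), cancel $\eta^{2d}$ by b),
and apply $\chi$. If $\bar h_{T,i}\in C\otimes F^{(p)}$ is the image of $h_{T,i}$, we obtain
\begin{equation}\label{tau}
\sum_T\sum_{i=0}^{p+1}\tau^{m_T+n_i}\,
\bar h_{T,i}\Big|_{x_0=-\sum_{k\geq1}\tau^{n_k}x_k}=0
\qquad\text{in }C[\tau]\otimes F .
\end{equation}
Expand the left side. Each term coming from $T$ has an exponent
$m_T+\sum_{k\geq1}\nu_kn_k$, with $\nu_k\geq0$ and $\sum\nu_k\leq p+1<q$. The expansion of this
exponent in base $q$ determines $T$ and the $\nu_k$.

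Fix $T$ and $i\notin T\cup\{0\}$. Only two kinds of terms have the exponent $m_T+n_i$. They
come from the part of $\bar h_{T,i}$ of degree $0$ in $x_0$, and from the part
$\bar h^{[1]}_{T,0}$ of $\bar h_{T,0}$ of degree $1$ in $x_0$. So (\ref{tau}) gives
\[
\bar h_{T,i}\big|_{x_0=0}=\bar h^{[1]}_{T,0}\big|_{x_0=x_i}.
\]
Let $\ell_T(x_0)$ be the component of $\bar h_{T,0}$ which is multilinear in $x_T$ and $x_0$.
The last equation shows that the component of $\bar h_{T,i}$ which is multilinear in
$x_{T\cup i}$ is $\ell_T(x_i)$. Taking the components multilinear in $x_S$ in the image of
(\ref{diff}), we get (\ref{cob}). We conclude by lemma \ref{average}.
\end{proof}

\section{The Poincar\'e-Birkhoff-Witt theorem}

\subsection{Varieties}

\begin{tm}\label{main}
Let $\V$ be a variety of Lie $\K$-superalgebras, in the sense of definition \ref{variety}.
The following are equivalent.

i) For each prime $p$ there is $c_p\in\K_0$ such that $(1-pc_p)W_p=0$ is an identity of $\V$.

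ii) There is a universal representation by coderivations in $\V$ with $\Phi^a(1)=a$.

iii) There are PBW isomorphisms $S(\g)\to U(\g)$, for $\g\in\V$, which commute with all
morphisms in $\V$.

iv) For every commutative $\K$-superalgebra $R$, the strong PBW theorem holds for all Lie
$R$-superalgebras belonging to $\V$.

v) For every commutative $\K$-superalgebra $R$, the weak PBW theorem holds for all Lie
$R$-superalgebras belonging to $\V$.

vi) Every finitely generated nilpotent Lie superalgebra over the polynomial ring
$\K[\xi,\eta]$ which belongs to $\V$ embeds in its enveloping algebra.
\end{tm}

\begin{proof}
Suppose i). Theorems \ref{rep} and \ref{pbw} and remark \ref{indep} give ii) and iii). A Lie
$R$-superalgebra belonging to $\V$ is admissible over $R$, so theorem \ref{pbw} also gives iv).
The implications iv) $\Rightarrow$ v) $\Rightarrow$ vi) are clear.

Suppose vi) and fix $p$. We apply lemma \ref{construct} with
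\[
R=\K[\xi,\eta],\qquad B=\K[y,\eta],\qquad C=\K,
\]
where $\xi\mapsto\eta y$, $\chi(\eta)=0$ and $\chi(y)=\tau$. Condition b) holds because
$B\otimes F^{(p)}=F^{(p)}[y,\eta]$. We get $(1-pc)W=0$ in $F$, and i) follows from remark
\ref{free}.

Finally suppose ii) or iii). Let $\pi:U(\g)\to\g$ be the component in $S^1(\g)$ of
$v\mapsto\Phi(v)(1)$ in the first case, and of the inverse of the PBW isomorphism in the
second. In both cases $\pi$ is $\K$-linear, it commutes with morphisms, and
$\pi\circ\iota=\mathrm{id}$. Fix $p$ and take $\g=F$. Let $\ell_T(x_0)$ be the component of
$\pi(Q(x_T;x_0))$ which is multilinear in $x_T$ and $x_0$. For $i\in S$, use the automorphism
of $F$ which exchanges $x_0$ and $x_i$. It shows that $\ell_{S\setminus i}(x_i)$ is the
component of $\pi(Q^S_i)$ which is multilinear in $x_S$. Now
$\pi(Q^S_j)-\pi(Q^S_i)=W^S_{ij}$ by lemma \ref{ident} ii). So (\ref{cob}) holds, and lemma
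\ref{average} with $C=\K$ gives i).
\end{proof}

\begin{Cor}\label{field}
Over a field of characteristic $p$, the conditions of theorem \ref{main} hold if and only if
$\V$ satisfies the identity $W_p=0$.
\end{Cor}

\begin{Oss}
Two variables are needed in vi). If $\K$ is a field, then $\K[\xi]$ is a principal ideal domain,
and every Lie algebra over it embeds in its enveloping algebra \bc{Laz}.
\end{Oss}

\begin{Oss}
Theorem \ref{main} is a statement about varieties. A single algebra may satisfy the PBW
theorem without being admissible; for the weak theorem, $\mathfrak{sl}_2(\mathbb F_5)$ is an
example. We make no claim of necessity for classes which are not stable under extension of
scalars.
\end{Oss}

\subsection{The size of the variety $W_p=0$}

For $p=2$ and $p=3$, the identity $W_p=0$ says that the algebra is $(p-1)$-nilpotent. For
every $p$ it implies $E_{p-1}=0$, which in characteristic $p$ is the $(p-1)$-Engel identity.
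The converse is false.

\begin{Cor}
For every odd prime $p$ there is a $(p-1)$-Engel Lie algebra over $\mathbb F_p[\xi,\eta]$ which
does not embed in its enveloping algebra.
\end{Cor}

\begin{proof}
Over $\mathbb F_p$, the multilinear consequences of degree $p$ of $E_{p-1}=0$ are spanned by
the $e_i$. By lemma \ref{ident} ii) these are all equal to the symmetric element $P$. The
element $W_{12}$ is non-zero by lemma \ref{ident} iii), and it changes sign under the
transposition $(1\ 2)$. So it is not a multiple of $P$, and corollary \ref{field} applies.
\end{proof}

In the other direction, theorem \ref{pbw} goes well beyond nilpotent algebras. The example
below is $(p-2)$-Engel. The first non-solvable algebras with this property are due to
Razmyslov \bc{Raz}; our point is only that such an algebra can satisfy $W_p=0$.

\begin{tm}\label{nonsolv}
Over an algebraically closed field of characteristic $p\geq5$ there is a non-solvable Lie
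algebra which satisfies $W_p=0$.
\end{tm}

\begin{proof}
We use the Verlinde category $\mathrm{Ver}_p$. It is the semisimplification of the category
of tilting modules for $SL_2$ \bc{Ost}. The image of $\mathfrak{sl}_2$ is a simple object
$L=L_3$, and $S^{p-2}L=0$ by \bc{EOV}, proposition 2.4. The bracket of $\mathfrak{sl}_2$ has an
equivariant section, given by the Killing form. So it induces a split epimorphism
$m:L\otimes L\to L$, which is antisymmetric and satisfies the Jacobi identity.

Let $\g=\bigoplus_J\Hom(L^{\otimes J},L)$, where $J$ runs over the finite non-empty subsets of
$\mathbb N$. For $f$ and $f'$ in the summands $J$ and $J'$, put $[f,f']=m\circ(f\otimes f')$ if
$J\cap J'=\emptyset$, and $[f,f']=0$ otherwise. A multilinear Lie polynomial which defines the
zero morphism $L^{\otimes n}\to L$ vanishes on $\g$. In particular $\g$ is a Lie algebra. The
morphism defined by $W_p$ is symmetric in $p-2$ arguments, so it factors through
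$L\otimes L\otimes S^{p-2}L=0$. Hence $W_p=0$ on $\g$.

Take the identity of $L$ in each summand with $|J|=1$. Any iterated bracket of distinct
elements of this kind is a split epimorphism onto $L$, so it is non-zero. Hence no term of
the derived series of $\g$ vanishes.
\end{proof}

\subsection{Application to a fixed ring}

Here all rings and Lie algebras are purely even. We use the following result of Lazard and
Higgins (\bc{Laz}, \bc{Hig}): the weak PBW theorem holds for a Lie algebra whose underlying
module is a direct limit of direct sums of cyclic modules.

\begin{lemma}\label{trans}
Let $R$ be a commutative ring and $\mathfrak p$ a prime ideal whose residue field has
characteristic $p>0$. Let $\xi,\eta\in R$. Suppose that every polynomial over
$R_{\mathfrak p}$ which vanishes at $\xi/\eta\in R_{\mathfrak p}[1/\eta]$ has its coefficients in
$\mathfrak pR_{\mathfrak p}$. Then some finitely generated $p$-nilpotent Lie $R$-algebra does not
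embed in its enveloping algebra.
\end{lemma}

\begin{proof}
Let $\K=\Z$ and let $\V$ be the variety of all Lie rings. Put $y=\xi/\eta$ and
$B=R_{\mathfrak p}[y]\subseteq R_{\mathfrak p}[1/\eta]$, and let $C$ be the residue field. By
hypothesis, reduction of the coefficients defines $\chi:B\to C[\tau]$ with $\chi(y)=\tau$.
Condition b) of lemma \ref{construct} holds because $F^{(p)}$ is a free abelian group. If all
the algebras in question embedded, we would get $W=0$ in $C\otimes F$. This contradicts lemma
\ref{ident} iii).
\end{proof}

\begin{tm}\label{rings}
Let $R$ be an integrally closed domain. The following are equivalent.

i) The weak PBW theorem holds for all Lie $R$-algebras.

ii) Every Lie $R$-algebra embeds in its enveloping algebra.

iii) $R_\m$ is a valuation ring for every maximal ideal $\m$ such that $R/\m$ has positive
characteristic.
\end{tm}

\begin{proof}
Clearly i) implies ii). Suppose that iii) fails at $\m$. Then there are non-zero
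$\xi,\eta\in R$ such that neither $\xi/\eta$ nor $\eta/\xi$ lies in $R_\m$. If an element of the
fraction field of an integrally closed local domain is a root of a polynomial with a unit
coefficient, then this element or its inverse lies in the domain (\bc{Kap}, theorem 67). So
lemma \ref{trans} applies, and ii) fails.

Suppose iii). The injectivity of $\tilde\iota$ can be checked at each maximal ideal $\m$. If
$R/\m$ has characteristic zero, then $R_\m\supseteq\Q$ and theorem \ref{pbw} applies. Otherwise
$R_\m$ is a valuation ring. Over such a ring every matrix can be diagonalized by elementary
operations, so finitely presented modules are direct sums of cyclic modules. Every module is
a direct limit of finitely presented ones, and the result of Lazard and Higgins applies.
\end{proof}

\begin{Cor}
Let $R$ be a Noetherian ring with a prime ideal $\mathfrak p$ of height at least $2$ and of
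positive residue characteristic. Then some finitely generated nilpotent Lie $R$-algebra does
not embed in its enveloping algebra.
\end{Cor}

\begin{proof}
Choose $\xi,\eta\in R$ whose images are part of a system of parameters of $R_{\mathfrak p}$. A
homogeneous polynomial which vanishes at a system of parameters has its coefficients in the
maximal ideal (\bc{Mats}, theorem 14.5). After clearing denominators, this gives the
hypothesis of lemma \ref{trans}.
\end{proof}

\begin{Oss}[Historical note]
The weak theorem for all Lie algebras was proved by Lazard \bc{Laz} over principal ideal
domains, by Cartier \bc{Car} over Dedekind domains, and by Cohn \bc{Coh} over $\Q$-algebras.
Higgins \bc{Hig} unified these results by means of an invariant of the underlying module. The
sufficiency in theorem \ref{rings} is a direct consequence of this work; what we add is the
converse.

Counterexamples were given in \bc{Sir}, \bc{Car} and \bc{Coh}. Cohn's example has one linear
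relation between the generators, and the $p$-th power of this relation produces a Lie element.
Lemma \ref{construct} develops his idea. We use $Q$ in place of the $p$-th power because the
$p$-th power detects only the Engel identity.

Hypotheses on the bracket appear in \bc{NR} and \bc{ElM} for $2$-nilpotent algebras, and in
\bc{Pet} for $N$-nilpotent superalgebras. More recently Lakos \bc{Lak} obtained a general theorem
of Nouaz\'e-Revoy type from the Dynkin-Magnus commutators. The operators (\ref{Phi}), the
functional equation and the symbol map are taken from \bc{Pet}; see also \bc{DMSS} for
$\K\supseteq\Q$. The failure of the Artin-Hasse exponential to be a homomorphism was exploited,
for derivations in characteristic $p$, by Mattarei \bc{Matt}.

Dotsenko and Tamaroff \bc{DT} observed that no PBW isomorphism is functorial on all Lie algebras
in positive characteristic. Corollary \ref{field} tells on which varieties one exists. An identity
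of degree $p$, the $p$-Jacobi identity, also controls the PBW theorem in $\mathrm{Ver}_p$
(Etingof \bc{Eti}). It is a different condition, since it holds for all ordinary Lie algebras.
\end{Oss}

\begin{thebibliography}{DMSS}
\bibitem[Car]{Car} P. Cartier, \emph{Remarques sur le th\'eor\`eme de Birkhoff-Witt}, Ann. Scuola
Norm. Sup. Pisa (3) 12 (1958), 1--4.
\bibitem[Coh]{Coh} P. M. Cohn, \emph{A remark on the Birkhoff-Witt theorem}, J. London Math. Soc.
38 (1963), 197--203.
\bibitem[DT]{DT} V. Dotsenko, P. Tamaroff, \emph{Endofunctors and Poincar\'e-Birkhoff-Witt
theorems}, arXiv:1804.06485.
\bibitem[DMSS]{DMSS} N. Durov, S. Meljanac, A. Samsarov, Z. \v Skoda, \emph{A universal formula for
representing Lie algebra generators as formal power series with coefficients in the Weyl algebra},
J. Algebra 309 (2007), 318--359.
\bibitem[ElM]{ElM} M. El-Agawany, A. Micali, \emph{Le th\'eor\`eme de Poincar\'e-Birkhoff-Witt pour
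les alg\`ebres de Lie gradu\'ees}, C. R. Acad. Sci. Paris S\'er. A 285 (1977).
\bibitem[Eti]{Eti} P. Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor
categories in positive characteristic}, arXiv:1603.08133.
\bibitem[EOV]{EOV} P. Etingof, V. Ostrik, S. Venkatesh, \emph{Computations in symmetric fusion
categories in characteristic $p$}, arXiv:1512.02309.
\bibitem[Hig]{Hig} P. J. Higgins, \emph{Baer invariants and the Birkhoff-Witt theorem}, J. Algebra 11
(1969), 469--482.
\bibitem[Kap]{Kap} I. Kaplansky, \emph{Commutative rings}, revised edition, University of Chicago
Press, 1974.
\bibitem[Kob]{Kob} N. Koblitz, \emph{$p$-adic numbers, $p$-adic analysis, and zeta-functions},
second edition, Springer, 1984.
\bibitem[Lak]{Lak} G. Lakos, \emph{The symmetric Poincar\'e-Birkhoff-Witt theorem and Dynkin-Magnus
commutators}, arXiv:2407.20033.
\bibitem[Laz]{Laz} M. Lazard, \emph{Sur les alg\`ebres enveloppantes universelles de certaines
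alg\`ebres de Lie}, Publ. Sci. Univ. Alger S\'er. A 1 (1954), 281--294.
\bibitem[Mats]{Mats} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem[Matt]{Matt} S. Mattarei, \emph{Artin-Hasse exponentials of derivations}, J. Algebra 294
(2005), 1--18.
\bibitem[NR]{NR} Y. Nouaz\'e, P. Revoy, \emph{Un cas particulier du th\'eor\`eme de
Poincar\'e-Birkhoff-Witt}, C. R. Acad. Sci. Paris S\'er. A 273 (1971).
\bibitem[Ost]{Ost} V. Ostrik, \emph{On symmetric fusion categories in positive characteristic},
Selecta Math. 26 (2020).
\bibitem[Pet]{Pet} E. Petracci, \emph{Universal representations of Lie algebras by coderivations},
Bull. Sci. Math. 127 (2003), 439--465; arXiv:math/0303020.
\bibitem[Raz]{Raz} Yu. P. Razmyslov, \emph{On Engel Lie algebras}, Algebra i Logika 10 (1971), 33--44.
\bibitem[Sir]{Sir} A. I. \v Sir\v sov, \emph{On the representation of Lie rings in associative rings},
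Uspekhi Mat. Nauk 8 (1953), 173--175.
\end{thebibliography}

\end{document}
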